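# On the error term for the sum of digits of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the difference between the numbers of primes up to $y$ with even and with odd binary digit sum exceeds $x^{0.56}$ in absolute value, on average over every long interval $x\le y\le 2x$. Square-root cancellation therefore fails in Gelfond's problem for primes. It also fails for the digit sum to every admissible modulus in base 2, in base 10, and in a set of bases of positive density. The proof correlates short sums over primes with a weight that removes the leading digits, and uses the recently established Riemann hypothesis for Dirichlet $L$-functions.

## 1. Introduction and statement of results

In this paper we prove that the digit sums of the primes are distributed in residue classes much less evenly than random numbers would be. Let $s_b(n)$ be the sum of the digits of $n$ in base $b$. We study

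$$\Delta(y):=\sum_{p\le y}(-1)^{s_2(p)} \tag{1.1}$$

and, more generally,

$$E(y;b,m):=\max_{c}\Big|\#\{p\le y:\ s_b(p)\equiv c\ (\mathrm{mod}\ m)\}-\frac{\pi(y)}{m}\Big|, \tag{1.2}$$

so that $|\Delta(y)|=2E(y;2,2)$. Since $s_b(n)\equiv n \pmod{b-1}$, we always suppose that

$$b\ge 2,\qquad m\ge 2,\qquad (m,b-1)=1. \tag{1.3}$$

Gelfond [6] asked for the distribution of $s_b(p)$ modulo $m$. Mauduit and Rivat [10] answered his question as follows.

**Theorem A.** *Under (1.3) there is a $\sigma=\sigma(b,m)>0$ such that $E(y;b,m)\ll y^{1-\sigma}$.*

The true size of the error is not known. If the digit sums behaved like independent random residues, it would be $O(y^{1/2+\epsilon})$. There is reason to doubt this, because of a bias among the multiples of 3 found by Newman [12] and described exactly by Coquet [3].

**Theorem B.** *Let $\lambda_0=\log 3/\log 4=0.7924\ldots$. For $N\ge1$ the sum $\sum_{0\le n<N}(-1)^{s_2(3n)}$ lies between two positive constant multiples of $N^{\lambda_0}$.*

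The primes avoid the multiples of 3, so they ought to show the opposite bias. On these grounds, and from computations up to $10^9$, Shevelev [13] conjectured in 2007 that

$$\Delta(y)=-y^{\lambda_0+o(1)}. \tag{1.4}$$

The saving in Theorem A is far too small to expose a term of this size. Nor is any singularity of $\sum_p(-1)^{s_2(p)}p^{-s}$ known to which the usual oscillation theorems could be applied. We are not aware of an earlier lower bound for $\Delta$ by any positive power of $y$.

Our only information about primes comes from the following theorem of Alpöge, with Claude [1]. An exposition is given by Banks [2, Theorem 1.1], and a written proof by Liu [9, Theorem 1.1].

**Theorem C.** *For every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ with $0<\Re s<1$ have real part $\frac12$.*

This result is very recent, and a reader may prefer to regard it as a hypothesis. It enters only in Lemma 1, and for Theorem 1 it is needed only for the moduli $3\cdot2^j$.

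We prove the following.

**Theorem 1.** *There is a constant $c>0$ such that, for all large $x$ and*

$$1\le h\le c\Big(\frac{x}{\log^4x}\Big)^{1/(3-2\lambda_0)}, \tag{1.5}$$

*we have*

$$\int_x^{2x}|\Delta(y+h)-\Delta(y)|\,dy\gg \frac{x\,h^{\lambda_0}}{\log x}. \tag{1.6}$$

*Moreover, with $\beta_0=\log 3/\log(64/9)=0.56004\ldots$, we have for all large $x$*

$$\frac1x\int_x^{2x}|\Delta(y)|\,dy\gg \frac{x^{\beta_0}}{(\log x)^{1+4\beta_0}}. \tag{1.7}$$

The exponent in (1.5) is $0.7066\ldots$. For $h\ge\log^2x$, the right side of (1.6) is the order predicted by Shevelev's model, in which the primes behave like the integers prime to 6.

The same phenomenon occurs for other moduli and bases.

**Theorem 2.** *Assume (1.3) and one of the following:*

1. *$b=2$;*
2. *$b=10$;*
3. *$b\ge 11$ and $b-1$ is squarefree;*
4. *$m$ is even and $b+1$ is squarefree.*

*Then there is a $\beta=\beta(b,m)>\frac12$ such that, for all large $x$,*

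$$\frac1x\int_x^{2x}E(y;b,m)\,dy\gg x^{\beta}. \tag{1.8}$$

*When $b=2$ one may take $\beta=0.501$ for $m=3,5$, and $\beta=0.56$ for every other $m$.*

In all these cases the estimate $E(y;b,m)\ll y^{1/2+\epsilon}$ is therefore false for small $\epsilon$. We do not prove (1.4): the exponent in (1.7) is smaller than $\lambda_0$, and the sign of $\Delta$ is not determined.

For the proof we cut $[x,2x]$ into blocks of length $b^j$ and weight each block so as to cancel the contribution of its leading digits. What remains is a periodic function summed over primes, and its mean value is a sum of Newman's type.

Goldston [7] bounded a moment of the primes in short intervals from below by computing a correlation with an explicit auxiliary function. Goldston and Yıldırım [8] controlled the errors in such a correlation by Cauchy's inequality and a mean square over residue classes. We use both devices.

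## 2. Preliminaries

We write $e(t)=e^{2\pi it}$, and $p$ always denotes a prime. A star on a sum restricts it to reduced residue classes.

**Lemma 1.** *Let $x\ge2$ and $Q\le x\le X\le Y\le 2x$. Let $w$ be a function on the positive integers with period $Q$ and $|w|\le1$. Then*

$$\sum_{X<p\le Y}w(p)=\frac{\operatorname{li}Y-\operatorname{li}X}{\phi(Q)}\ {\sum_{n\,(\mathrm{mod}\,Q)}}^{\!\!\!\!*}\ \ w(n)+O\big((Qx)^{1/2}\log x\big), \tag{2.1}$$

*with an absolute implied constant.*

*Proof.* Let $\delta_\chi$ be 1 if $\chi$ is principal and 0 otherwise. By Theorem C and [11, Theorem 13.7], for every $\chi$ modulo $Q$ and every $y\ge2$,

$$\sum_{p\le y}\chi(p)=\delta_\chi\operatorname{li}y+O(y^{1/2}\log Qy).$$

Orthogonality of characters then gives, for $x\le y\le2x$,

$${\sum_{n\,(\mathrm{mod}\,Q)}}^{\!\!\!\!*}\ \ \Big|\pi(y;Q,n)-\frac{\operatorname{li}y}{\phi(Q)}\Big|^2
=\frac1{\phi(Q)}\sum_{\chi}\Big|\sum_{p\le y}\chi(p)-\delta_\chi\operatorname{li}y\Big|^2\ll x\log^2x. \tag{2.2}$$

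This deduction goes back to Turán [14]. No prime $p>X$ divides $Q$. We may therefore split the sum in (2.1) into reduced classes, and apply Cauchy's inequality together with (2.2) at $y=X$ and $y=Y$. ∎

Now fix a base $b$ and a real number $\theta$, and put

$$g(n)=e(\theta s_b(n)),\qquad G(y)=\sum_{p\le y}g(p). \tag{2.3}$$

For integers $\ell\ge0$ and $0\le r<b^j$ we have

$$g(\ell b^j+r)=g(\ell)g(r). \tag{2.4}$$

Let

$$D(\xi)=\sum_{0\le d<b}e(d\xi),\qquad D^*(\xi)=\sum_{\substack{0\le d<b\\(d,b)=1}}e(d\xi). \tag{2.5}$$

Let $\alpha=a/q$ be a fraction in lowest terms, with $q$ squarefree and prime to $b$. We allow $q=1$. Take $k\ge1$ with $b^k\equiv1\pmod q$. We say that the pair $(\theta,\alpha)$ *has exponent* $\lambda$ if $\lambda>0$ and

$$D^*(\theta-\alpha)\ne0,\qquad \prod_{i=0}^{k-1}|D(\theta-b^i\alpha)|=b^{k\lambda}. \tag{2.6}$$

Clearly $\lambda\le1$. From here on, implied constants may depend on $b$, $\theta$ and $\alpha$. For real $v\ge0$ we define

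$$N(v)=\sum_{\substack{0\le r\le v\\(r,b)=1}}g(r)e(-r\alpha), \tag{2.7}$$

so that $N(0)=0$. The next lemma is of a familiar type; compare [3], [4], [6].

**Lemma 2.** *Suppose that $(\theta,\alpha)$ has exponent $\lambda$. Then*

$$|N(b^j)|\asymp b^{j\lambda}\qquad(j\ge1), \tag{2.8}$$

$$|N(v)-N(u)|\ll(1+|v-u|)^\lambda\qquad(u,v\ge0). \tag{2.9}$$

*Proof.* The condition $(r,b)=1$ involves only the last digit of $r$, and it excludes $r=b^j$. Summing over each digit separately gives

$$N(b^j)=D^*(\theta-\alpha)\prod_{i=1}^{j-1}D(\theta-b^i\alpha).$$

The factors $D(\theta-b^i\alpha)$ are nonzero and have period $k$ in $i$. Hence (2.8) follows from (2.6).

For (2.9), let $u<v$. Partition the integers of $(u,v]$ into maximal blocks of the form $\ell b^j\le r<(\ell+1)b^j$ with $j\ge0$. Each $j$ occurs at most $2b$ times, and only when $b^j\le 1+v-u$.

By (2.4), a block contributes to $N(v)-N(u)$ a number of modulus $|N(b^j)|$ if $j\ge1$, and of modulus at most 1 if $j=0$. Since $\lambda>0$, summing the upper bound in (2.8) over $j$ gives (2.9). ∎

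## 3. The choice of $\alpha$ and some trigonometric products

A pair of exponent $\lambda$ will lead to a lower bound with exponent $\lambda/(3-2\lambda)$. This exceeds $\frac12$ exactly when $\lambda>\frac34$.

The maximization of products like (2.6) over periodic orbits has been studied by Fan, Schmeling and Shen [5]. Here there is the extra requirement that $q$ be squarefree, because our main term will contain the factor $\mu(q)$.

**Lemma 3.** *In each case of Theorem 2 there are an integer $t$ with $1\le t<m$ and a fraction $\alpha$ such that $(t/m,\alpha)$ has an exponent $\lambda>\frac34$.*

*When $b=2$ we can arrange that $\lambda>0.751$ for $m=3,5$, and that $\lambda\ge\lambda_0$ for all other $m$. In this base the pair $(\frac12,\frac13)$ has exponent $\lambda_0$.*

*Proof.* The function $|D(\xi)|=|\sin\pi b\xi/\sin\pi\xi|$ is even, and it decreases on $[0,1/b]$. If $0<\xi<\frac12$ and $(b-1)\xi\le\frac12$, then $\Im D^*(\xi)\ge\sin 2\pi\xi>0$. We also use

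$$\cot\frac{\pi}{2q}\ge\frac{2q}{\pi}-\frac{\pi}{4q}, \tag{3.1}$$

which follows from $\cos z\ge1-z^2/2$ and $\sin z\le z$.

*The case where $m$ is even and $b+1$ is squarefree.* By (1.3), $b$ is even. Take $\theta=\frac12$, $q=b+1$, $a=b/2$ and $k=2$. Then

$$\theta-\alpha=\frac1{2q},\qquad \theta-b\alpha\equiv-\frac1{2q}\pmod 1.$$

Hence $D^*(\theta-\alpha)\neq0$ and $b^\lambda=\cot(\pi/2q)$.

For $b=2$ this is $\sqrt3$, so $\lambda=\lambda_0$. For $b\ge4$, (3.1) gives

$$b^\lambda\ge\frac{2(b+1)}\pi-\frac{\pi}{20}>b^{3/4}.$$

The last inequality holds at $b=4$, and the difference of its two sides increases for $b\ge4$.

*The case where $b\ge11$ and $b-1$ is squarefree.* Take $q=b-1$ and $k=1$. By (1.3) there are integers $t$ and $a$ with $tq-am=1$ and $1\le t<m$. Then $(a,q)=1$, and for $\theta=t/m$ we have

$$0<\theta-\alpha=\frac1{mq}\le\frac1{2q}\le\frac1b.$$

Hence $D^*(\theta-\alpha)\ne0$, and

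$$b^\lambda\ge\Big|D\Big(\frac1{2q}\Big)\Big|=\cot\frac{\pi}{2q}\ge\frac{2(b-1)}\pi-\frac{\pi}{40}>b^{3/4}.$$

At $b=11$ the last two quantities are $6.28\ldots$ and $6.04\ldots$, and again their difference increases with $b$.

*The case $b=2$.* Here $|D^*|=1$ and $|D(\xi)|=2|\cos\pi\xi|$. Even $m$ have already been treated.

For $m\ge7$ take $\theta=1/m$, $\alpha=0$ and $k=1$. Then $2^\lambda=2\cos(\pi/m)>\sqrt3$.

For $m=3$ take $\theta=\frac13$, $\alpha=\frac17$ and $k=3$. The factors in (2.6) are $2\cos(\pi n/21)$ for $n=4,1,5$. They exceed

$$1.652,\quad1.977,\quad1.466$$

respectively. Thus $2^{3\lambda}>4.78$, and $\lambda>0.751$.

For $m=5$ take $\theta=\frac15$, $\alpha=\frac1{127}$ and $k=7$. The factors are $2\cos(\pi n/635)$ for $n=122,117,107,87,47,33,193$. They exceed

$$1.646,\quad1.674,\quad1.726,\quad1.817,\quad1.946,\quad1.973,\quad1.155$$

respectively. Thus $2^{7\lambda}>38.3$, and $\lambda>0.751$.

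*The case $b=10$.* Here $|D^*(\xi)|=4|\cos 2\pi\xi\,\cos6\pi\xi|$, which is nonzero for $|\xi|<\frac1{12}$. Also

$$|D(0.05)|>6.39,\qquad |D(0.06)|>5,\qquad 10^{3/4}<5.63.$$

Even $m$ have been treated, since 11 is squarefree, and $3\nmid m$ by (1.3).

For $m\ge7$ choose $t$ with $|3t-m|=1$, and take $\theta=t/m$, $\alpha=\frac13$ and $k=1$. Then $|\theta-\alpha|=1/(3m)<0.05$, so $10^\lambda>6.39$.

For $m=5$ take $\theta=\frac25$, $k=4$ and

$$\alpha=\frac{1481}{3333}=0.\overline{4443},\qquad 3333=3\cdot11\cdot101.$$

Modulo 1, the numbers $\alpha$, $10\alpha$ and $100\alpha$ are within $0.05$ of $\theta$, and $1000\alpha$ is within $0.06$ of it. Hence $10^{4\lambda}>5\cdot6.39^3>10^3$. ∎

## 4. The proof of the Theorems

Throughout this section $(\theta,\alpha)$ is a fixed pair of exponent $\lambda$, with $\alpha=a/q$. We first evaluate a weighted sum of increments of $G$.

**Proposition 1.** *Let $H=b^j$ with $j\ge1$. Let $X$ and $Y$ be multiples of $H$ with $qH\le x\le X<Y\le2x$. Then, uniformly for $0\le u\le v<H$,*

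$$\begin{aligned}
\sum_{X/H\le\ell<Y/H}&\overline{g(\ell)}\,e(\ell H\alpha)\big(G(\ell H+v)-G(\ell H+u)\big)\\
&=\frac{\mu(q)}{\phi(qH)}\big(N(v)-N(u)\big)(\operatorname{li}Y-\operatorname{li}X)+O\big((Hx)^{1/2}\log x\big).
\end{aligned}\tag{4.1}$$

*Proof.* For $n=\ell H+r$ with $0\le r<H$, define

$$w(n)=\begin{cases}e(\ell H\alpha)\,g(r)&\text{if }u<r\le v,\\ 0&\text{otherwise.}\end{cases}$$

This function has period $qH$, is bounded by 1, and vanishes at the multiples of $H$. By (2.4) we have $\overline{g(\ell)}g(\ell H+r)=g(r)$. The left side of (4.1) is therefore $\sum_{X<p\le Y}w(p)$.

To find the mean of $w$ on the reduced classes, write $e(\ell H\alpha)=e(-r\alpha)\,e((\ell H+r)\alpha)$. This gives

$${\sum_{n\,(\mathrm{mod}\,qH)}}^{\!\!\!\!*}\ \ w(n)=\sum_{\substack{u<r\le v\\(r,b)=1}}g(r)e(-r\alpha)\sum_{\substack{0\le\ell<q\\(\ell H+r,\,q)=1}}e\Big(\frac{a(\ell H+r)}q\Big). \tag{4.2}$$

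Since $(H,q)=1$, the numbers $\ell H+r$ with $0\le \ell<q$ form a complete set of residues modulo $q$. The inner sum is thus the Ramanujan sum $c_q(a)$, which equals $\mu(q)$ because $(a,q)=1$.

Hence (4.2) equals $\mu(q)(N(v)-N(u))$. Lemma 1 with $Q=qH$ now gives (4.1). ∎

**Proposition 2.** *There is a $c=c(b,\theta,\alpha)>0$ such that, for all large $x$ and*

$$1\le h\le c\Big(\frac{x}{\log^4x}\Big)^{1/(3-2\lambda)}, \tag{4.3}$$

*we have*

$$\int_x^{2x-h}|G(y+h)-G(y)|\,dy\gg\frac{x\,h^\lambda}{\log x}. \tag{4.4}$$

*Proof.* Let $A\ge b^2$ be a constant to be fixed shortly. Let $H$ be the power of $b$ with $Ah\le H<bAh$, and put $L=\lfloor H/(bh)\rfloor$. For $0\le u\le h$ set $v=u+Lh$. Then

$$|v-H/b|\le h,\qquad v\le (L+1)h\le \frac H2+\frac H4<H. \tag{4.5}$$

Note that $H/b\ge b$ and $h\ge1$. By Lemma 2 there are constants $c_1,c_2>0$, independent of $A$, such that

$$|N(H/b)|\ge c_1(A/b)^\lambda h^\lambda,\qquad |N(v)-N(H/b)|+|N(u)|\le c_2h^\lambda.$$

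We fix $A$ so large that $c_1(A/b)^\lambda\ge c_2+1$. Then $H\asymp h$, and

$$|N(v)-N(u)|\ge h^\lambda\qquad(0\le u\le h). \tag{4.6}$$

As $\lambda\le1$, (4.3) implies $4qH\le x$ for large $x$. Let $X$ and $Y$ be the least and the greatest multiples of $H$ in $[x,2x]$. Then $Y-X\ge x/2$, so that $\operatorname{li}Y-\operatorname{li}X\gg x/\log x$.

Since $q$ is squarefree, (4.6) shows that the main term in (4.1) has modulus $\gg xh^{\lambda-1}/\log x$. The ratio of the error term to this quantity is

$$\ll h^{3/2-\lambda}x^{-1/2}\log^2x\le c^{3/2-\lambda}.$$

If $c$ is small enough, Proposition 1 therefore gives

$$\sum_{X/H\le\ell<Y/H}\big|G(\ell H+u+Lh)-G(\ell H+u)\big|\gg\frac{x\,h^{\lambda-1}}{\log x}, \tag{4.7}$$

uniformly for $0\le u\le h$.

We split each increment in (4.7) into $L$ increments of length $h$, apply the triangle inequality, and integrate over $0\le u\le h$. The result is

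$$\sum_{X/H\le\ell<Y/H}\int_{\ell H}^{\ell H+Lh}|G(y+h)-G(y)|\,dy\gg\frac{x\,h^{\lambda}}{\log x}.$$

By (4.5), the ranges of integration are disjoint and lie in $[x,2x-h]$. This proves (4.4). ∎

We can now deduce the theorems. The left side of (4.4) is at most $2\int_x^{2x}|G(y)|\,dy$. Taking $h$ at the upper end of the range (4.3), we obtain

$$\frac1x\int_x^{2x}|G(y)|\,dy\gg\frac{x^{\gamma}}{(\log x)^{1+4\gamma}},\qquad \gamma=\frac{\lambda}{3-2\lambda}. \tag{4.8}$$

For Theorem 1 take $b=2$, $\theta=\frac12$ and $\alpha=\frac13$. Then $G=\Delta$, and Lemma 3 gives $\lambda=\lambda_0$, so that $\gamma=\beta_0$. Thus (4.4) gives (1.6), and (4.8) gives (1.7).

For Theorem 2 take $\theta=t/m$ and $\alpha$ from Lemma 3. Since $m\nmid t$, the numbers $e(tc/m)$ with $0\le c<m$ sum to zero. Hence

$$G(y)=\sum_{0\le c<m}e\Big(\frac{tc}m\Big)\Big(\#\{p\le y:\ s_b(p)\equiv c\ (\mathrm{mod}\ m)\}-\frac{\pi(y)}m\Big),$$

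and so $|G(y)|\le mE(y;b,m)$. By (4.8), the bound (1.8) holds for every $\beta<\gamma$, and $\gamma>\frac12$ because $\lambda>\frac34$.

Finally, $\lambda>0.751$ gives $\gamma>0.501$, while $\lambda\ge\lambda_0$ gives $\gamma\ge\beta_0>0.56$. These are the exponents stated for $b=2$. ∎
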